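\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Th}[2]{\medskip\noindent{\bf Theorem #1: }{\sl #2}\medskip}
\newcommand{\Le}[2]{\medskip\noindent{\bf Lemma #1: }{\sl #2}\medskip}
\newcommand{\Pf}{\noindent Proof. }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\GL}{{\rm GL}}\newcommand{\GU}{{\rm GU}}\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}\newcommand{\PSU}{{\rm PSU}}\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}\newcommand{\PO}{{\rm P}\Omega}
\newcommand{\sR}{{}^*\!R}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}

\begin{document}

\begin{center}
{\Large\bf The conjugation sum rule for tensor multiplicities\\[3pt] in finite simple groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Coquereaux and Zuber showed that, for a simple Lie group, $\lambda\otimes\mu$ and $\bar\lambda\otimes\mu$ have the same number of irreducible summands. They asked which finite groups share this property, and conjectured that all finite simple groups of Lie type do. We disprove the conjecture and determine the finite simple groups that obey the rule, up to finitely many groups and one family, $\Omega_{17}(q)$ with $q\equiv3 \bmod 4$. With the same proviso, the rule holds exactly when the group has an analogue of the Chevalley involution, or is a Suzuki group or a group $\Omega_7(q)$.
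\end{abstract}

\section*{Introduction}

Let $N_{ij}^{\ \ k}$ be the multiplicity of the irreducible representation $k$ in $i\otimes j$. Coquereaux and Zuber \cite{CZ1} discovered that for simple Lie algebras, and for fusion products of affine algebras,
$$\sum_k N_{ij}^{\ \ k}=\sum_k N_{\bar\imath j}^{\ \ k}\qquad\hbox{for all } i,j. \eqno{\rm (SR)}$$
They suspected a hidden symmetry behind this sum rule. They also found that some finite groups obey it and others do not, and asked for a criterion. In \cite{CZ2} they tested 21 finite simple groups of Lie type with complex representations. All of them obeyed (SR), which led to the conjecture that every such group does.

We show that the conjecture is false, and that for finite simple groups (SR) is very nearly equivalent to the existence of a symmetry: an automorphism that realizes complex conjugation on all representations at once. Such automorphisms were studied in general by Kawanaka and Matsuyama \cite{KM}. They have been found in classical groups by Gow, Klyachko, Vinroot and others \cite{Go1,Kl,Go2,V1,ThV,TaV,V2}, and the positive half of our classification is largely drawn from these works. The main new result is the converse. It rests on computing column sums of character tables at non-real classes. (For such sums in Coxeter groups, see \cite{ADP}.)

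Sect 1 states three theorems and Sect 2 collects the tools. Theorem 1 is proved in Sect 3. Theorems 2 and 3 are proved family by family: linear and unitary groups in Sect 4, orthogonal groups in Sect 5, exceptional and alternating groups in Sect 6. Sect 7 says what is left open.

\section{The main results}

For a finite group $G$, put
$$\Sigma_G(g)=\sum_{\chi\in{\rm Irr}(G)}\chi(g)\in\Z .$$
An element is {\it real} if it is conjugate to its inverse. We call {\it Chevalley involution} of $G$ an automorphism $\iota$, with $\iota^2=1$, such that every irreducible representation has a matrix form $\rho$ with $\rho(\iota g)=\overline{\rho(g)}$. The identity is allowed.

Simple groups are taken non-abelian, and $q$ is a power of a prime $p$. We write $\PSL_n^+=\PSL_n$, $\PSL_n^-=\PSU_n$, $E_6^+=E_6$, $E_6^-={}^2E_6$, and so on.

\Th{1}{The following simple groups satisfy (SR):
\begin{itemize}
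\item[(a)] $\PSL_n^\epsilon(q)$ with $\gcd(n,q-\epsilon)\le2$;
\item[(b)] ${\rm PSp}_{2n}(q)$;
\item[(c)] $\PO^\epsilon_{4m+2}(q)$ with $q\not\equiv\epsilon \bmod 4$;
\item[(d)] $\Omega_{2n+1}(q)$ and $\PO^+_{4m}(q)$ with $q\not\equiv3\bmod4$; and $\Omega_9(q)$, $\PO_8^+(q)$, $\PO^-_{4m}(q)$, ${}^3D_4(q)$ for all $q$;
\item[(e)] the Suzuki groups ${}^2B_2(q)$, and $\Omega_7(q)$ with $q\equiv3\bmod4$.
\end{itemize}
The groups in (a)--(d) have a Chevalley involution. Those in (e) have none.}

\Th{2}{Apart from the groups of Theorem 1, and possibly groups $\Omega_{17}(q)$ with $q\equiv3\bmod4$, only finitely many finite simple groups satisfy (SR).}

Thus, outside the families (e), the family $\Omega_{17}(q)$ and a finite set, {\it a finite simple group satisfies (SR) if and only if it has a Chevalley involution}. The classification of finite simple groups is used only to supply the list of families.

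The finite set is not empty: by \cite{CZ2} it contains $\PSL_3(4)$, $\PSL_3(7)$ and $G_2(5)$. For many families, however, the proof shows where failure sets in.

\Th{3}{(SR) fails in each of the following groups:
\begin{itemize}
\item[(a)] $\PSL_3^\epsilon(q)$ when $q-\epsilon$ is a multiple of $3$ larger than $6$. There is a non-real $g$ with $\Sigma(g)=2(q+\epsilon)$.
\item[(b)] $\PSL_n^\epsilon(q)$ when $n\ge6$, $q\ge4$ and $\gcd(n,q-\epsilon)\ge3$.
\item[(c)] $\Omega_{4k+1}(q)$ and $\PO^+_{4k}(q)$ when $k\ge3$ is odd and $q\equiv3\bmod4$. There is a non-real $g$ with $\Sigma(g)=2-2k$.
\item[(d)] $E_6(q)$ and ${}^2E_6(q)$ for all $q$, and ${}^2G_2(q)$ for $q\ge27$.
\end{itemize}}

\noindent For instance $\PSU_3(8)$ and $\PSL_3(13)$ are counterexamples to the conjecture.

\section{Column sums of character tables}

\subsection{Arbitrary finite groups}

\Le{1}{\cite{CZ1} $G$ satisfies (SR) if and only if $\Sigma_G$ vanishes on all non-real elements.}

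\Pf We have $\sum_kN_{ij}^{\ \ k}=\langle\chi_i\chi_j,\Sigma_G\rangle$. Since the $\chi_j$ span the class functions, (SR) says that $(\chi_i-\bar\chi_i)\Sigma_G=0$ for all $i$. \qed

Let $\iota$ be an automorphism with $\iota^2=1$. The {\it $\iota$-indicator} of $\chi$ is $\varepsilon_\iota(\chi)=|G|^{-1}\sum_h\chi(h\,\iota(h))$. By \cite{KM} it equals $0$ or $\pm1$. It equals $1$ exactly when the representation carries a non-degenerate symmetric form with $B(gv,\iota(g)w)=B(v,w)$, or equivalently has a matrix form with $\rho(\iota g)=\overline{\rho(g)}$. By orthogonality,
\begin{equation}\label{FS}
\#\{h\in G:\ h\,\iota(h)=g\}=\sum_\chi\varepsilon_\iota(\chi)\chi(g).
\end{equation}
So $\iota$ is a Chevalley involution if and only if the left side of (\ref{FS}) is $\Sigma_G$.

\Le{2}{A group with a Chevalley involution satisfies (SR).}

\Pf If $\Sigma_G(g)\ne0$, then $g=h\,\iota(h)$ for some $h$, so $\iota(g)=h^{-1}gh$. Hence $\overline{\chi(g)}=\chi(\iota g)=\chi(g)$ for all $\chi$. \qed

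\Le{3}{Let $H$ be an $\iota$-stable subgroup of $G$. Suppose that $\chi\in{\rm Irr}(H)$ occurs with multiplicity one in an irreducible character of $G$ of $\iota$-indicator $1$, and that $\chi\circ\iota=\bar\chi$. Then $\varepsilon_\iota(\chi)=1$.}

\Pf The form $B$ can pair the constituent $\chi$ only with a constituent of character $\bar\chi\circ\iota=\chi$, that is, with itself. \qed

\subsection{Groups of Lie type}

Let $G={\bf G}^F$ with $\bf G$ connected reductive. For a maximal torus $T={\bf T}^F$, let $R_T\theta$ be the Deligne--Lusztig characters. For a class function $f$ put $\sR_Tf=\sum_\theta\langle f,R_T\theta\rangle\,\theta$. We use the following standard facts \cite{DM,Lu}.

\begin{itemize}
\item[(D1)] $\sR_Tf(t)$ is a linear combination of the values $f(tu)$, with $u$ unipotent and commuting with $t$.

\item[(D2)] Let $s\in G$ be semisimple, let ${\bf C}=C^\circ_{\bf G}(s)$ have Weyl group $W_s$, and let $T_w$ be the maximal torus of ${\bf C}^F$ of type $w$. The mean of $f(su)$ over the regular unipotent elements $u$ of ${\bf C}^F$ is
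$$f^{\rm reg}(s)=\frac1{|W_s|}\sum_{w\in W_s}\sR_{T_w}f(s).$$

\item[(D3)] (Jordan decomposition, \cite[Prop.~5.1]{Lu}.) Let $(T,\theta)$ correspond to $(T^*,s^*)$ in the dual group. Let ${\bf H}$ be the connected centralizer of $s^*$, and $A$ the group of $F$-stable components of the full centralizer. Then
\begin{equation}\label{Jordan}
m(\theta):=\langle\Sigma_G,R_T\theta\rangle=\varepsilon_{\bf G}\varepsilon_{\bf H}\sum_{a\in A}\ \sum_{\psi=\psi^a}\langle\psi,R^{\bf H}_{T^*}1\rangle .
\end{equation}
Here $\psi$ runs over unipotent characters of ${\bf H}^F$, and $\varepsilon_{\bf G}$ is $-1$ to the power of the $\F_q$-rank. If $\bf H$ is a torus, $m(\theta)$ is $\varepsilon_{\bf G}\varepsilon_{\bf T}$ times the order of the stabilizer of $\theta$ in $W(T)=N_G({\bf T})/T$.

\item[(D4)] An integer-valued character $f$ satisfies $f(su)\equiv f(s)\bmod p$. In an orthogonal group with $p$ odd, the mean in (D2) is over classes of equal size whose number is a power of $2$. So in that case $f(su)\equiv f^{\rm reg}(s)\bmod p$ for every unipotent $u$ commuting with $s$.
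\end{itemize}

\section{Groups that obey the rule. Proof of Theorem 1}

A Chevalley involution passes to the quotient by the centre. The following ones are known.
\begin{itemize}
\item The transpose-inverse map of $\GL_n(q)$ \cite{Go1,Kl} and of $\GU_n(q)$ \cite{ThV}.
\item In $\Sp_{2n}(q)$, conjugation by an involution of multiplier $-1$ for $q$ odd \cite{V1}, and the identity for $q$ even \cite{V2}.
\item In $\SO^\epsilon_{4m+2}(q)$, conjugation by a reflection \cite{TaV,V2}. For even $q$ the group meant is $\Omega^\epsilon_{4m+2}(q)$.
\item The identity of $\SO_{2n+1}(q)$ and of $\SO_{4m}^\pm(q)$, for $q$ odd \cite{Go2}.
\item The identity of any finite simple group all of whose elements are real \cite{VG,V2}.
\end{itemize}
This gives (b). It gives (c), because $\SO^\epsilon_{4m+2}(q)=\Omega\times\{\pm1\}$ when $q\equiv-\epsilon\bmod4$. It gives (d), because all elements of those groups are real \cite{TZ}.

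\medskip\noindent{\it Case (a).} Let $\tilde G=\GL_n^\epsilon(q)$ have centre $Z$, and let $G=\SL_n^\epsilon(q)$. If $\gcd(n,q-\epsilon)=1$ then $\tilde G=G\times Z$ and we are done. Suppose the gcd is $2$, so that $GZ$ consists of the elements of square determinant.

Extend $\tilde G$ by the transpose-inverse map. Every involution $X$ of the outer coset induces a Chevalley involution of $\tilde G$, since the left side of (\ref{FS}) counts the square roots of $g$ in that coset. For $\epsilon=+$, such an $X$ is a non-degenerate symmetric bilinear form. For $\epsilon=-$, it is an anti-unitary involution, whose fixed $\F_q$-space carries such a form. In both cases the isometry type of the form determines the $\tilde G$-class of $X$. The quotient of the extended group by $GZ$ has order $4$, so all $X$ of split type lie in one coset of $GZ$. Let $\iota$ be induced by one of them. By Lemma 3, it suffices to show that $\iota(g)$ is $G$-conjugate to $g^{-1}$ for each $g\in G$.

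If $g$ has a Jordan block of odd size, its centralizer is not contained in $GZ$. Its $\tilde G$-class is then a single $G$-class, and the claim is clear. Suppose all blocks have even size, and let $N=g_u-1$, with $g_u$ the unipotent part of $g$. Some outer involution $X$ inverts $g$; this is classical for $\epsilon=+$, and see \cite{RV} for $\epsilon=-$. The subspace $\sum_j(\ker N^j\cap{\rm im}\,N^j)$ has dimension $n/2$. It is totally isotropic, since $(\ker N^j)^\perp={\rm im}\,N^j$, and it is $X$-stable when $\epsilon=-$. So $X$ is of split type, which proves the claim.

\medskip\noindent{\it Case (e).} The only non-real elements of ${}^2B_2(q)$ have order $4$. At such an element \cite{Su}, $q/2$ characters take the value $1$, $q/2$ take the value $-1$, one vanishes, and two take the values $\pm\sqrt{-q/2}$. The sum is zero. The outer automorphism group has odd order, so a Chevalley involution would be inner and would make every element real. The groups $\Omega_7(q)$ are treated in Sect 5.4.

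\section{Linear and unitary groups}

Let $S=\PSL_n^\epsilon(q)$ with $d=\gcd(n,q-\epsilon)\ge3$. Choose a divisor $e$ of $d$ that is an odd prime or is $4$. Put $Q=\epsilon q$ and $T_k=\{x\in\bar\F_q^*:x^{Q^k}=x\}$, and let $\omega\in T_1$ have order $e$. The case $n=e=4$ is that of $\PO_6^\epsilon(q)$, treated in Sect 5.5.

\subsection{The case of prime $n$}

Here $n=e$, and $S$ has index $n$ in $\tilde S={\rm PGL}^\epsilon_n(q)$. An irreducible character of $\tilde S$ can be reducible on $S$ only if its semisimple label $s^*\in\SL_n^\epsilon(q)$ is conjugate to $\omega s^*$. This forces $s^*={\rm diag}(1,\omega,\dots,\omega^{n-1})$. So there is exactly one such character, $\tilde\chi=\pm R_T\theta$ with $T$ diagonal, and
$$\Sigma_S=\tfrac1n\,\Sigma_{\tilde S}+(1-\tfrac1n)\,\tilde\chi\qquad\hbox{on } S.$$
Let $x$ generate $T_1$ and let $t={\rm diag}(x,x,x^{-2},1,\dots,1)$. Comparing eigenvalues shows that $t$ is non-real in $\tilde S$, unless $n=3$ and $x^6=1$, or $n=5$ and $x^5=1$. Outside these finitely many cases, $\Sigma_{\tilde S}(t)=0$ by Lemma 2. By the character formula, $\tilde\chi(t)$ is a non-zero multiple of
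$$\sum_{i,j,k\in\Z/n\ {\rm distinct}}\zeta^{\,i+j-2k}=2n,$$
where $\zeta$ is a primitive complex $n$-th root of $1$. So (SR) fails. For $n=3$ the formula gives $\tilde\chi(t)=3(q+\epsilon)$, which proves Theorem 3(a).

\subsection{The case $n\ge2e$}

Write $n=e(m_1+m_2)$. We take $m_1=1$, except when $Q=-2$ or $-3$. In those two cases we take $m_1=3$ and assume $m_2\ge4$, which discards finitely many groups. Let $T$ be the determinant one subgroup of the torus $T_{em_1}\times T_{em_2}$ of $\GL_n^\epsilon(q)$.

\medskip\noindent{\it A character of $T$.} Put $\omega_1=\omega$, and let $\omega_2=\omega^{\pm1}$ be fixed below. Choose $s_i$ of order $e\,|Q^{m_i}-1|$ with $s_i^{Q^{m_i}-1}=\omega_i$. This is possible because a generator of a quotient of a finite cyclic group lifts to a generator.

The orbit of $s_i$ under $x\mapsto x^Q$ has length $em'$, where $m'$ divides $m_i$ and $s_i^{e(Q^{m'}-1)}=1$. As $(Q,m_i)\ne(-2,2)$, the order of $s_i$ forces $m'=m_i$. The norm $N(s_i)\in T_1$ satisfies
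$$N(s_i)^{(Q-1)/e}=\omega_i^{c_i},\qquad c_i=(1+Q^{m_i}+\dots+Q^{(e-1)m_i})/e\equiv\pm1\bmod e .$$
Choose $\omega_2$ so that $\omega_1^{c_1}\omega_2^{c_2}=1$. Then $N(s_1)N(s_2)$ is an $e$-th power in $T_1$. It equals $1$ if $Q=-2$ or $-3$. Otherwise we make it $1$ by multiplying $s_1$ by an element of $T_1$.

Now $s^*=(s_1,s_2)$ has determinant $1$. Its eigenvalues are distinct; when $m_1=m_2$ this holds because $\omega_2=\omega_1^{-1}\ne\omega_1$. The corresponding character $\theta$ of $T$ is trivial on the centre. It is fixed by an element $a\in W(T)$ that acts on the $i$-th factor as $Q^{\pm m_i}$ and sends $s^*$ to $\omega s^*$.

\medskip\noindent{\it A non-real coset.} If $e$ is odd, let $x\in T_{em_1}$ have prime order $\ell$, where $Q$ has order $em_1$ modulo $\ell$. If $e=4$, let $x$ have order $\ell\ell'$, where $Q$ has orders $4m_1$ and $2m_1$ modulo the odd primes $\ell$ and $\ell'$. These primes exist by Zsigmondy's theorem; for $Q=-2$ take $19$, and for $Q=-3$ take $73$ and $13$. The orbit of $x$ has length $em_1$ and does not contain $x^{-1}$.

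Let $\pi$ be the set of these primes. Let $P$ be the Hall $\pi$-subgroup of the first factor if $m_1\ne m_2$, and of $T$ if $m_1=m_2$. Write $T=P\times T'$ with the obvious complement. Both factors are $W(T)$-stable, and $\theta$ is trivial on $P$.

The $\pi$-part of any element of $xT'$ has $x$ and $x^{-1}$ as eigenvalues with different multiplicities. So all elements of $xT'$ are non-real in $S$. If $S$ satisfies (SR), then $\sR_T\Sigma_S$ vanishes on $xT'$ by (D1). Its Fourier coefficient at $\theta$ along $T'$ gives
\begin{equation}\label{zero}
\sum_{\psi\in{\rm Irr}(P)}m(\theta\psi)\,\psi(x)=0 .
\end{equation}
The label of each $\theta\psi$ still has distinct eigenvalues. By (D3), the left side of (\ref{zero}) is, up to sign,
$$\sum_{w\in W(T),\ w\theta=\theta}\ \ \sum_{\psi=w\psi}\psi(x).$$
Each inner sum runs over a group of characters, so it is non-negative. For $w=a$ it is positive, because $Q^{m_1}-1$ is prime to the order of $x$ and every $a$-fixed $\psi$ is therefore trivial on $x$. This contradicts (\ref{zero}), and proves Theorem 3(b) as well.

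\section{Orthogonal groups}

In this section $q$ is odd. Let $\SO$ be a special orthogonal group and $\Omega$ the kernel of the spinor norm. Let $\Sigma'$ be the sum of the irreducible characters of $\SO$ that are reducible on $\Omega$. For $g\in\Omega$,
\begin{equation}\label{cliff}
\Sigma_\Omega(g)=\tfrac12\big(\Sigma_{\SO}(g)+\Sigma'(g)\big),\qquad
\Sigma_{\PO}(g)=\tfrac12\big(\Sigma_\Omega(g)+\Sigma_\Omega(-g)\big)\ \hbox{ if }-1\in\Omega .
\end{equation}
Comparing (\ref{Jordan}) for the spin group and for $\SO$ shows that $m'(\theta):=\langle\Sigma',R_T\theta\rangle$ is given by the right side of (\ref{Jordan}), with $a$ running over the $F$-stable components of $\{h:hs^*h^{-1}=-s^*\}$.

Write $\mu_M$ for the cyclic group of order $M$ in $\bar\F_q^*$. A maximal torus is a product $T=\prod_cT_c$ over signed cycles. If $c$ has type $(k,\delta)$, then $T_c=\mu_{q^k-\delta}$. The centralizer $N_c$ of the cycle has order $2k$ and acts by $x\mapsto x^{\pm q^j}$.

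\subsection{A Wick formula for $\Sigma'$}

In Sects 5.1--5.4 we assume $q\equiv3\bmod4$, and $\SO=\SO_{2n+1}(q)$, or $\SO=\SO^+_{2n}(q)$ with $n$ even. Then $\Sigma_{\SO}(g)$ is the number of square roots of $g$ in $\SO$.

Let $\eta_M$ be the quadratic character of $\mu_M$, extended by zero. Let $\xi$ be the sum of the characters of order $4$ of $T_c$; it is zero unless $\delta=(-1)^k$. For $x,x'\in T_c$ define
\begin{align*}
\alpha(x)&=\begin{cases}-\xi(x)&k\hbox{ odd},\\
(-1)^j\xi(x)-(q^j+1)\,\eta_{q^j-1}(x)-(q^j-1)\,\eta_{q^j+1}(x)&k=2j,\ \delta=+,\\
0&k\hbox{ even},\ \delta=-,\end{cases}\\
\beta(x,x')&=(q^k-\delta)\,\eta_{q^k-\delta}(x)\,\#\{\sigma\in N_c:\sigma x=x'\}-k\big(1-(-1)^k\big)\,\xi(x)\xi(x').
\end{align*}

\Le{4}{For $t=(t_c)\in T$,
$$\sR_T\Sigma'(t)=\sum\ \prod_{\{c,c'\}\ {\rm matched}}\beta(t_c,t_{c'})\prod_{c\ {\rm unmatched}}\alpha(t_c),$$
where the sum is over all partial matchings of the cycles in which matched cycles have equal type.}

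\Pf Write $s^*=(a_c)$, and group its eigenvalues in classes $O=\{a^{\pm q^j}\}$. The connected centralizer has a symplectic or orthogonal factor for $O=\{1\}$ and for $O=\{-1\}$. It has a factor $\GL_r(q^d)$ or $\GU_r(q^d)$ for each class of size $2d$, in which $c$ becomes a cycle of length $k/d$.

If $O$ and $-O$ always have equal multiplicities, then $s^*$ is conjugate to $-s^*$. In $\SO_{2n}$ this uses that $\sqrt{-1}$ then has even multiplicity, $n$ being even. The conjugating element permutes the factors, and it fixes the unipotent characters of any linear or unitary factor that it normalizes. So $m'(\theta)$ is a product over the pairs $\{O,-O\}$. We write each factor as a sum over matchings. Put $\nu(a,a')=\#\{\sigma\in N_c:\sigma a=-a'\}$.

(i) Let $O\ne-O$. The signs cancel and the factor is $\langle R_w1,R_{w'}1\rangle$, the number of Weyl group elements carrying $w$ to $w'$. For two orthogonal factors there are two components $a$, and together they count elements of the full hyperoctahedral group. In all cases the factor is a sum over perfect matchings, with weights $\nu(a_c,a_{c'})$. Both sides vanish if the multiplicities of $O$ and $-O$ differ.

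(ii) Let $O=-O$ be of linear type. Then $d$ is even and $a^{q^{d/2}}=-a^{\pm1}$. The factor is $(-1)^r\sum_\lambda\chi^\lambda(w)$, that is, $(-1)^r$ times the number of square roots of $w$ in $S_r$. A matched pair has weight $k/d=\nu(a_c,a_{c'})$. An unmatched cycle has weight $-1$ if $k/d$ is odd, which means $a_c^{q^{k/2}}=-a_c^{\pm1}$, and weight $0$ otherwise.

(iii) Let $O=-O$ be of unitary type. The group acting on $O$ is cyclic and its only involution is inversion, so $O=\{\pm\sqrt{-1}\}$. With the signs of (\ref{Jordan}), the unipotent character $\lambda$ of $\GU_r(q)$ contributes $(-1)^{r+n(\lambda')}\chi^\lambda(w)$. By \cite[I.5, Ex.~6]{Mac}, after the substitution $p_k\to-p_k$,
\begin{equation}\label{Litt}
\sum_\lambda(-1)^{|\lambda|+n(\lambda')}s_\lambda=\exp\sum_{k\ge1}\Big(-\frac{p_k}k+\frac{(-1)^k}{2k}\,(p_k^2+p_{2k})\Big).
\end{equation}
So a matched pair has weight $(-1)^kk$, whereas $\nu=k$. An unmatched cycle has weight $-1$ for odd $k$, and $-1+(-1)^j$ for $k=2j$.

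Let $I(a)$ be $1$ if $a^2=-1$ and $0$ otherwise. Collecting the three cases, a matched pair has weight $\nu(a,a')-k(1-(-1)^k)I(a)I(a')$. An unmatched cycle has weight $-I(a)$ for odd $k$. For type $(2j,+)$ its weight is $(-1)^jI(a)-\#\{\pm:a^{q^j\pm1}=-1\}$, and for type $(2j,-)$ it is $0$. The Fourier transforms of these weights are $\beta$ and $\alpha$. \qed

\subsection{Some non-real elements and their values}

Let $z\in\mu_{q^k-\delta}$ have $2k$ distinct images under $N_c$. Let $B_k^\delta(z)$ be the element $zu$ of $\GL_2^\delta(q^k)\subset\SO^+_{4k}(q)$, with $u$ regular unipotent. For odd $r$ let $J_r$ be an orthogonal unipotent Jordan block; the space it acts on may have either discriminant.

\Le{5}{Let $g\in\Omega$ be an orthogonal sum of blocks $B_k^\delta(z)$ with disjoint spectra, and of pairwise non-similar blocks $\pm J_r$ on spaces of equal discriminant. Then $C_{\SO}(g)\subset\Omega$. Moreover $g$ is non-real in $\Omega$ if and only if the number of blocks with $k$ odd or $r\equiv\pm3\bmod8$ is odd.}

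\Pf Modulo a $p$-group, the centralizer consists of the scalars of the groups $\GL_2^\delta(q^k)$ and of sign changes on an even number of Jordan blocks. These have trivial spinor norm. It remains to find the spinor norm of one element that inverts $g$. Note that $-1$ on a hyperbolic space of dimension $2h$ has spinor norm $(-1)^h$.

A block $B_k^\delta(z)$ is inverted by an involution \cite{Wo}. This involution preserves the Lagrangian $\ker(u-1)$ and has trace zero on it. So its $(-1)$-eigenspace is hyperbolic of dimension $2k$.

For $r=2j+1$ write $J_r=(1+X)(1-X)^{-1}$, with $X$ skew and with a cyclic vector $v$. The isometry $X^iv\mapsto(-1)^{i-j}X^iv$ inverts $J_r$. Its $(-1)$-eigenspace is hyperbolic of dimension $2\lceil j/2\rceil$, and $\lceil j/2\rceil$ is odd exactly when $r\equiv\pm3\bmod8$. \qed

We now evaluate $(\Sigma')^{\rm reg}$ by (D2) and Lemma 4. Take $z$ to be a fourth power in $\mu_{q^k-\delta}$. The group $\GL_2^\delta(q^k)$ has one torus with two cycles $(k,\delta)$ and one with a cycle $(2k,+)$. So a block whose cycles are matched with no outside cycle contributes the factor
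\begin{equation}\label{phi}
\tfrac12\big(\beta(z,z)+\alpha_{(k,\delta)}(z)^2+\alpha_{(2k,+)}(z)\big)=\begin{cases}2-4k&k\hbox{ odd},\ \delta=-,\\ 2(-1)^k&\hbox{otherwise}.\end{cases}
\end{equation}
When $\delta=(-1)^k$, the factor is unchanged by $z\to-z$.

Next take $t=\pm1$ and average over the hyperoctahedral group of rank $n$. By the cycle index formula, the generating function of these averages is
$$F_\pm(y)=\exp\sum_{(k,\delta)}\Big(\frac{y^k}{2k}\,\alpha(\pm1)+\frac{y^{2k}}{8k^2}\,\beta(\pm1,\pm1)\Big).$$
All powers of $q$ cancel. With $\tau=(-1)^{(q+1)/4}$ we obtain
\begin{equation}\label{F}
F_+(y)=\frac{1-y}{1+y^2},\qquad F_-(y)=1-\tau y .
\end{equation}
In a non-zero term of Lemma 4, the number of negative cycles has the parity of $n$. The average over the coset of $W(D_n)$ with that parity is therefore twice the coefficient of $y^n$.

If both eigenvalues $-1$ and $1$ occur, we use the variables $\tau y_1$ and $y_2$ for them. Matchings between the two eigenspaces then give a factor $(1-y_1y_2)/(1+y_1y_2)$. Each $1$-cycle of a block $B_1^-(z)$ may also be matched with a negative $1$-cycle of these eigenspaces. This replaces $\alpha(z)=-2$ by $-2-4(y_1+y_2)$, so the factor (\ref{phi}) of that block becomes
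\begin{equation}\label{cross}
-2+8(y_1+y_2)+8(y_1+y_2)^2 .
\end{equation}

\subsection{Failure in $\Omega_N(q)$, $N$ odd, and in $\PO^+_N(q)$, $4\mid N$}

All the elements $g$ below are non-real by Lemma 5. In even dimension, their eigenvalues show that $g^{-1}$ is not conjugate to $-g$ either. For $k\ge3$ we take $z$ of Zsigmondy prime order. For $k\le2$ we take a suitable fourth power $z\notin\mu_4$, which exists for all but finitely many $q$. Such blocks are used only for $N=11,16,19,24$.

\medskip\noindent{\it $N=4k$ or $4k+1$, with $k\ge3$ odd.} Take $g=B_k^-(z)$ or $B_k^-(z)\oplus J_1$. Then $\Sigma_{\SO}(g)=2$ and $\Sigma'(g)=2-4k$, and the same holds for $-g$ when $N=4k$. By (\ref{cliff}) the column sum is $2-2k$. This proves Theorem 3(c).

\medskip\noindent{\it $N\equiv3\bmod8$.} For $N\ge19$ take $g=B_3^-\oplus B_k^+\oplus J_3$ with $k$ odd. By (\ref{phi}) and (\ref{F}), $\Sigma'(g)=(-10)(-2)(-1)=-20$. For $N=11$ take $g=B_1^-\oplus B_1^+\oplus J_3$. By (\ref{cross}), $\Sigma'(g)$ is $-2$ times the coefficient of $y$ in $F_+(y)(-2+8y+8y^2)$, which is again $-20$. In both cases $\Sigma_{\SO}(g)=4$, so $\Sigma_\Omega(g)=-8$.

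\medskip\noindent{\it $N\equiv7$, $1$ or $0\bmod8$, with $N\ge15$, $25$ or $32$ respectively.} Take $g$ unipotent of Jordan type $(N-6,5,1)$, $(N-10,7,3)$ or $(N-15,9,5,1)$ respectively. We compute modulo $p$, using (D4), (\ref{F}) and the number of square roots of $\pm u$ for $u$ regular unipotent. For odd $N$ we get $\Sigma_{\SO}(g)\equiv\Sigma'(g)\equiv1$. For even $N$ we get $\Sigma_{\SO}(g)\equiv\Sigma'(g)\equiv2$ and $\Sigma_{\SO}(-g)\equiv\Sigma'(-g)\equiv0$. In all cases the column sum is $\equiv1\bmod p$.

\medskip\noindent{\it $N=16$ and $24$.} For $N=16$ take $g=-(J_5\oplus J_1)\oplus(J_5\oplus J_1)\oplus B_1^-(z)$. Neither $g$ nor $-g$ has a square root. The two spaces of dimension $6$ are of minus type. So modulo $p$, both $\Sigma'(g)$ and $\Sigma'(-g)$ equal $4\tau$ times the coefficient of $y_1^3y_2^3$ in
$$\frac{(1-y_1)(1-y_2)}{1+y_2^2}\cdot\big(-2+8(y_1+y_2)+8(y_1+y_2)^2\big)\cdot\frac{1-y_1y_2}{1+y_1y_2}.$$
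Put $v=y_1y_2$. The diagonal part of the product of the first two factors is $-2-2v+16v^2-8v^3$, so the coefficient is $-40$. The column sum is $\equiv-80\tau$, which is non-zero because $p\equiv3\bmod4$. For $N=24$ add a block $B_2^+$, which doubles the result.

\medskip These cases cover every odd $N\ge11$ except $17$, and every multiple of $4$ from $12$ on.

\subsection{The groups $\Omega_7(q)$}

All elements of $\SO_7(q)$ are real, so a non-real element $g$ of $\Omega$ has $C_{\SO}(g)\subset\Omega$. This excludes an odd Jordan block for an eigenvalue other than $\pm1$. It also excludes two odd blocks for $\pm1$ that are similar or have different discriminants. What remains is
$$B_1^\pm(z)\oplus J_3,\qquad J_7,\qquad -(J_3\oplus J_1)\oplus J_3,\qquad -(J_5\oplus J_1)\oplus J_1 .$$
Here $z=\pm1$ is allowed in $B_1^+(z)$; that block is inverted by ${\rm diag}(1,-1)\in\GL_2(q)$, of spinor norm $-1$. By Lemma 5 only the last element is non-real. We write it $su$.

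So $\Omega$ has exactly one pair of non-real characters. Their sum is the restriction of an irreducible character $\tilde\chi$ of $\SO$. By Lemma 3 and (\ref{FS}),
$$\Sigma_\Omega(g)=\#\{h\in\Omega:h^2=g\}+\tilde\chi(g).$$
Let $t\in T=\mu_{q^3+1}$ be regular of odd order. It has two square roots, both in $\Omega$, and $\Sigma'(t)=-2$ by Lemma 4. Hence $\tilde\chi(t)=-2$, so $\tilde\chi$ occurs in some $R_T\theta$.

The label $s^*$ of $\tilde\chi$ is conjugate to $-s^*$. By case (iii) of Lemma 4 its centralizer is $\GU_3(q)$, so $\tilde\chi$ is a linear combination of Deligne--Lusztig characters. Therefore $\tilde\chi(su)$ is the same for all regular unipotent $u$ in $C^\circ(s)$. None of these elements $su$ has a square root. It follows that
$$\Sigma_\Omega(su)=\tfrac12(\Sigma')^{\rm reg}(s)=0,$$
since $F_-$ has no term in $y^3$. So (SR) holds.

As $q$ is an odd power of $p$, an involutory automorphism of $\Omega$ is induced by an element of $\SO$. If it is inner, it fixes the non-real class. If not, it exchanges the two real classes of type $J_7$. So there is no Chevalley involution, and Theorem 1 is proved.

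\subsection{Failure in $\PO^\epsilon_{2n}(q)$ with $n\ge3$ odd and $q\equiv\epsilon\bmod4$}

Take $k=1$ if $n=3$ and $k=2$ otherwise. Let $T$ have cycles $(k,\delta)$, $(k,\delta)$ and $(n-2k,\epsilon)$, where $\delta$ is chosen to make $(q^k-\delta)/2+(q-\epsilon)/4$ even.

Suppose $s^*\in T^*$ is conjugate to $-s^*$ in $\SO_{2n}$. Since $n$ is odd, $\sqrt{-1}$ has odd multiplicity. The conjugating element can then have determinant $1$ only if $1$ and $-1$ are eigenvalues too. So $s^*=(1,-1,\pm\sqrt{-1})$, up to permuting cycles of equal type. The corresponding characters $\theta$ have order $4$, and $\theta(-1)=1$ by the choice of $\delta$.

These characters all have the same $m'(\theta)$, and it is non-zero. Indeed the two orthogonal factors contribute a sum of squares $\langle\psi,R_w1\rangle^2$ that includes the trivial character. The third factor contributes the weight $\pm1$ of one odd cycle, as in cases (ii) and (iii) of Lemma 4.

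Let $t$ be a fourth power in $T$ with no eigenvalue in $\mu_4$. It exists unless some $|T_c|$ divides $16$, which happens only for $n\le5$ and $q\le17$. Since $n$ is odd, $t^{-1}$ is conjugate in $\SO$ neither to $t$ nor to $-t$. The group $\SO$ satisfies (SR) by Sect 3, so $\sR_T\Sigma_{\SO}(\pm t)=0$. On the other hand $\sR_T\Sigma'(\pm t)=\sum_\theta m'(\theta)\ne0$. By (\ref{cliff}) and (D1), $\Sigma_{\PO}$ is non-zero at some non-real element $tu$.

\section{Exceptional and alternating groups}

\subsection{The groups ${}^2G_2(q)$, $E_6(q)$ and ${}^2E_6(q)$}

For $q\ge27$, the group ${}^2G_2(q)$ has $(q+1)/2$ irreducible characters of degree $\equiv1\bmod3$ and $(q-1)/2$ of degree $\equiv-1$. The other degrees are multiples of $3$ \cite{Wa}. So $\Sigma\equiv1\bmod3$ on unipotent elements. Some of these are non-real \cite{Wa}, and (SR) fails.

In $E_6^\epsilon(q)$, let $x$ have prime order $\ell$, where $\epsilon q$ has order $9$ modulo $\ell$. The Sylow $\ell$-subgroup is cyclic with automizer of order $9$, so $x$ and all elements with $\ell$-part $x$ are non-real. If (SR) held, Brauer's second main theorem would make the sum of the characters in each $\ell$-block vanish at $x$ \cite{Fe}.

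The Brauer tree of the principal block has ten vertices. One is the sum of the exceptional characters, and the other nine are the unipotent characters of degree prime to $\ell$. Adjacent vertices take opposite values at $x$, so all the values are $\pm1$. Exactly two vertices are non-real, the cuspidal characters $E_6^\epsilon[\theta]$ and $E_6^\epsilon[\theta^2]$ \cite[\S13.9]{Ca}, and they take equal values at $x$. The eight real vertices form a path \cite{Fe} and contribute $0$. So the sum is $\pm2$, and (SR) fails. This completes Theorem 3.

\subsection{The groups $G_2(q)$, ${}^2F_4(q)$, $F_4(q)$, $E_7(q)$ and $E_8(q)$ for large $q$}

Let $G={\bf G}^F$ be of adjoint type, with simple socle $S$. Then $S=G$, except that $S$ has index $2$ for $E_7$ with $q$ odd. We choose a semisimple element $s$ of odd order whose centralizer $\bf C$ is as follows, where $Z^\circ$ is the connected centre of $\bf C$.
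$$\begin{array}{c|c|c|c|c}
G&{\bf C}\ (p\ne3)&{\bf C}\ (p=3)&|Z^{\circ F}|&j\\ \hline
G_2(q)&A_2&G_2&1&1\\
{}^2F_4(q)&{\bf C}^F={\rm SU}_3(q)&-&1&1\\
F_4(q)&A_2\tilde A_2&F_4&1&2\\
E_7(q)&A_2^3T_1&E_6T_1&q\pm1\not\equiv0\bmod4&3\\
E_8(q)&A_2^3T_2&E_6T_2&q^2+q+1&3
\end{array}$$
In the first three rows $s$ has order $3$, or $s=1$ if $p=3$; see \cite{Shi} for ${}^2F_4$. In the last two rows $s$ is a general element of odd order in a component of $Z({\bf C})$, which exists for large $q$. For $p\ne3$ the group $Z({\bf C})$ has three components. We take the form of $\bf C$ in which $F$ fixes them. This is possible because an element of $W(E_6)$ normalizing $A_2^3$ inverts the component group and centralizes $Z^\circ$.

The regular unipotent elements of ${\bf C}^F$ form three classes $u_i$, $i\in\Z/3$, of equal size. The centralizer of $su_i$ in $S$ has order $3q^{2j}M$ with $M$ odd. Since $-1\in W$, inversion permutes the three classes $su_i$. It acts by $-1$ on the component group $\Z/3$ of the centralizer, which is generated by $Z({\bf C})$ if $p\ne3$ and by $u_i$ if $p=3$. So we may number the classes so that $(su_i)^{-1}$ is conjugate to $su_{-i}$. In particular $su_1$ and $su_2$ are non-real. Let $\zeta$ be a primitive complex cube root of $1$.

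\Le{6}{There is a cyclotomic integer $\gamma$ with $|\gamma|=q^j$ that divides $\sum_i\zeta^i\varphi(u_i)$ for every character $\varphi$ of ${\bf C}^F$.}

\Pf Let $p\ne3$; we use Gauss sums as in \cite{DLM}. Let $\bf U$ be a maximal unipotent subgroup of $\bf C$. Then $V=({\bf U}/[{\bf U},{\bf U}])^F$ has order $q^{2j}$. It is a product of finite fields, one for each $F$-orbit of simple roots.

The elements above a point $v\in V^\times$ are regular and mutually conjugate, since $\bf C$ is of type $A$. Their class $i$ is recorded by a cubic character $\kappa(v)=\zeta^i$ of $V^\times$, whose kernel is the image of the torus. The character $\kappa$ is non-trivial on every field factor. This follows from Lang's theorem, because deleting any simple root of $\bf C$ leaves a Levi subgroup with connected centre.

Averaging over $[{\bf U},{\bf U}]^F$ gives $\varphi(v)=\sum_\psi a_\psi\psi(v)$ on $V^\times$. Here $\psi$ runs over the additive characters of $V$, and the integers $a_\psi$ are constant on torus orbits. Multiply by $\kappa(v)$, sum over $V^\times$ and divide by $|\ker\kappa|$. The result is $\sum_i\zeta^i\varphi(u_i)\in\gamma\,\Z[\zeta]$, where $\gamma$ is the product of the Gauss sums of the factors.

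Let $p=3$. Then ${\bf C}^F$ is the direct product of $Z^{\circ F}$ and its semisimple part. On the latter, the function with value $q^j\zeta^i$ on $u_i$ and zero elsewhere is the characteristic function of a cuspidal character sheaf. By Shoji's theorem \cite{Sh}, it equals an almost character labelled $(g_3,\theta^{\pm1})$, up to a scalar of modulus $1$. The coefficients of this almost character lie in $\frac13\Z$ and include $\frac13$ \cite[\S13.6]{Ca}. The lemma follows. \qed

\Le{7}{If $S$ satisfies (SR), then $|\Sigma_S^{\rm reg}(s)|\ge q^j/3$.}

\Pf For $\chi\in{\rm Irr}(S)$ put $b_\chi=\sum_i\zeta^i\chi(su_i)$. This number is real, and $n_\chi=b_\chi/\gamma$ is an algebraic integer by Lemma 6. (When $S\ne G$, the group ${\bf C}^F$ is the direct product of ${\bf C}^F\cap S$ and a central involution.) Column orthogonality gives $\sum_\chi b_\chi^2=9q^{2j}M$. So $\sum_\chi n_\chi^2=9M\bar\gamma/\gamma$, which has odd norm. Since $(\sum n_\chi)^2\equiv\sum n_\chi^2\bmod2$, we get $\sum n_\chi\ne0$.

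By (SR), $\Sigma_S(su_1)=\Sigma_S(su_2)=0$. Hence $3\,\Sigma_S^{\rm reg}(s)=\Sigma_S(su_0)=\gamma\sum n_\chi$ is a non-zero integer divisible by $\gamma$. \qed

We now show that $\Sigma_S^{\rm reg}(s)=O(q^{j-1})$, which contradicts Lemma 7 for large $q$.

The element $su_i$ has at most two square roots in $G$. For odd $p$ this follows from the structure of its centralizer, and for $p=2$ a regular unipotent element is not a square. By (D2), each $\chi^{\rm reg}(s)$ is bounded independently of $q$, and it vanishes unless $\chi$ occurs in some $R_T\theta$ with $s\in T$. By (\ref{FS}), it is therefore enough to find an $\iota$, induced by an element of $G$ of order at most $2$, such that only $O(q^{j-1})$ of these characters have $\varepsilon_\iota\ne1$.

The characters of $G$ with ordinary indicator $\ne1$ are known; see \cite{TrV} and the references there. Their number is bounded for $G_2$ and $F_4$. In $E_7$ and $E_8$ the centralizer of their label contains $E_6$, so they number $O(q)$ and $O(q^2)$. In ${}^2F_4$ they are unipotent, or their label has centralizer ${}^2B_2(q)$ times a torus. That group has order prime to $3$, so characters of the second kind occur in no $R_T\theta$ with $s\in T$. When $S=G$ we may thus take $\iota=1$.

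For $E_7$ with $q$ odd, let $\iota$ be conjugation by the torus element that acts by $-1$ on all simple root groups. On $G$, $\iota$-indicators are the ordinary ones. By Lemma 3 it remains to show that $\chi\circ\iota=\bar\chi$ for all but $O(q^2)$ constituents $\chi$ of characters of $G$ that split on $S$.

The label of such a character is conjugate to its product with the central involution of the dual group. In the fundamental alcove, it lies in the $4$-simplex fixed by the symmetry of the extended Dynkin diagram. The faces of dimension at most $2$ carry $O(q^2)$ characters. Elsewhere the centralizer is a torus, or has type $A_1$, or has type $A_1^2$ with the two factors exchanged by the symmetry. So the character is regular or semisimple, and in particular real.

The two constituents of a split regular character are distinguished by the two Gelfand--Graev characters of $S$. On these, $\iota$ acts as complex conjugation does, so $\chi\circ\iota=\bar\chi$. The semisimple case follows by Alvis--Curtis duality \cite{DM}.

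\subsection{The alternating groups}

Let $g\in A_n$ have cycle type $\mu$, with $l$ distinct odd parts. It is non-real when $n-l\equiv2\bmod4$, and it has exactly one square root in $S_n$. Hence
$$\Sigma_{A_n}(g)=\tfrac12\big(1+\Sigma'(\mu)\big),\qquad\Sigma'(\mu)=\sum_{\lambda=\lambda'}\chi^\lambda(\mu).$$
Suppose $\mu$ has a part $m>n/2$. A self-conjugate $\lambda$ has at most one hook of length $m$, which must then be its outer diagonal hook. By the Murnaghan--Nakayama rule, deleting the part $m$ changes $\Sigma'(\mu)$ only by a sign.

The self-conjugate partitions of $15$ are $(8,1^7)$, $(6,3^2,1^3)$, $(5,4,3,2,1)$ and $(4^3,3)$. Their characters take the values $2,0,2,1$ on $(7,5,3)$, so $\Sigma'(7,5,3)=5$.

For $n>264$, choose $r\in\{1,2,3,4\}$ with $n-3-r\equiv2\bmod4$. Let $\mu$ consist of $3,5,7$, of the first $r-1$ terms of $17,33,67$, and of one further part. That part is odd and exceeds $n/2$. Then $g$ is non-real and $\Sigma_{A_n}(g)=(1\pm5)/2\ne0$.

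\medskip Sects 4--6 cover every infinite family of finite simple groups that is not in Theorem 1, except $\Omega_{17}(q)$. This proves Theorem 2.

\section{Final comments}

The argument of Lemma 2 also applies to a compact connected Lie group, with Haar measure and the usual Chevalley involution. Theorem 2 shows that the sum rule seldom survives over a finite field once this symmetry is lost. The proofs exhibit three ways of losing it: a group of diagonal automorphisms that is cyclic of order at least $3$, the spinor norm when $q\equiv3\bmod4$, and the non-real cuspidal characters of exceptional groups.

The classification falls short of being complete in two respects. We have not decided the family $\Omega_{17}(q)$ with $q\equiv3\bmod4$, which contains none of the test elements of Sect 5.3. Nor have we listed the finite set in Theorem 2. That would require an explicit constant in Sect 6.2 and a computation in the remaining small groups.

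\end{document}
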